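# A short proof of Laumon's theorem for reductive groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lysenko proved that the constant term of Laumon's sheaf for a reductive group is Laumon's sheaf for the Levi subgroup. We deduce this from a statement about $\mathbb G_m$-actions in which no reductive group appears. That statement follows in about a page from the Białynicki-Birula decomposition and Artin's vanishing theorem. Applying it requires one count of tangent weights on a flag variety. We use no semismallness theorem, no hyperbolic localization theorem and no Satake equivalence.

## 1. The theorem

Let $X$ be a smooth projective connected curve over an algebraically closed field $k$, and let $\ell$ be a prime invertible in $k$. Sheaves have coefficients in $\overline{\mathbb Q}_\ell$, functors are derived, and $K\{m\}=K[m](m/2)$. Varieties may be reducible. All loci carry their reduced structure, which does not affect sheaves.

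Fix $d\ge0$ and a local system $W$ on $X$, with symmetric power $W^{(d)}$ on $X^{(d)}$. For a scheme or stack $Z$ over $X^{(d)}$, let $Z^\circ$ be the open part lying over the reduced divisors. We also write $W^{(d)}$ for its pullback to $Z^\circ$.

Let $G$ be a connected reductive group with maximal torus $T$ and Borel subgroup $B\supset T$. Let $P=MU$ be a standard parabolic subgroup. Write $\rho,\rho_M$ for the half-sums of positive roots of $G,M$. Put $d_H=\dim\mathrm{Bun}_H$; for $H=P$ this is a locally constant function. Fix a dominant coweight $\gamma$ that is *minuscule*, meaning $\langle\gamma,\alpha\rangle\in\{0,\pm1\}$ for every root $\alpha$.

For $H\in\{G,P,M\}$, an *$H$-modification* consists of a divisor $D=\sum d_xx\in X^{(d)}$, two $H$-bundles $F,F'$ on $X$, and an isomorphism
$$\beta:F|_{X-D}\to F'|_{X-D}.$$
Let $\mathcal O_x\cong k[[t]]$ be the completed local ring at $x$, with fraction field $\mathcal K_x$.

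* For $H$ reductive, the *type* at $x$ is the $H$-dominant coweight $\nu_x$ such that $\beta\in H(\mathcal O_x)t^{\nu_x}H(\mathcal O_x)$ in local trivializations.
* An $H$-modification is *positive* if the induced $G$-modification has type $\le d_x\gamma$ at every $x$.
* The *degree* of an $M$-modification is the class of $\sum_x\nu_x$ in $\pi_1(M)$. The degree of a $P$-modification is that of the induced $M$-modification.

Fix $\mu\in\pi_1(M)$. Let $\mathcal H_G$ be the stack of positive $G$-modifications, and let $\mathcal H_P^\mu$, $\mathcal H_M^\mu$ be the stacks of positive $P$- and $M$-modifications of degree $\mu$. The stacks $\mathcal H_G^\circ$ and $(\mathcal H_M^\mu)^\circ$ are smooth, as the proof will show. *Laumon's sheaves* $\mathcal L_G$ on $\mathcal H_G$ and $\mathcal L_M^\mu$ on $\mathcal H_M^\mu$ are the middle extensions of $W^{(d)}\{\dim\}$ from these open parts. The dimension is taken on each connected component.

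Let $f:\mathcal H_P^\mu\to\mathcal H_G$ be extension of the structure group. Let
$$q_M,\ p_M:\ \mathcal H_P^\mu\longrightarrow\mathcal H_M^\mu\times_{\mathrm{Bun}_M}\mathrm{Bun}_P$$
record the induced $M$-modification together with the $P$-bundle $F'$, respectively $F$. The fibre product is formed using $F'$ in the first case and $F$ in the second. Write $\mathrm{pr}$ for its projection to $\mathcal H_M^\mu$.

**Theorem.** *Put $e=\langle\mu,2\rho-2\rho_M\rangle$. There are canonical isomorphisms*
$$q_{M!}f^*\mathcal L_G\cong\mathrm{pr}^*\mathcal L_M^\mu\{d_G-d_M-e\},\qquad
p_{M!}f^*\mathcal L_G\cong\mathrm{pr}^*\mathcal L_M^\mu\{d_G-d_M+e\}.$$

This contains the main theorem of [Ly], namely Proposition 8 in §4.3. That paper also assumes that $\operatorname{char}k>0$ and that $\gamma$ is "1-admissible". The appendix checks that its definitions agree with ours.

## 2. Earlier proofs, and what is new

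For $\mathrm{GL}_n$ and $\gamma=(1,0,\dots,0)$ the theorem is due to Laumon [La, Theorem 4.1]. I know of two routes to the general case.

**Lysenko's proof** [Ly, §4] has three main parts.

1. It studies positivity for $M$ by representation theory (Lemmas 4 and 6).
2. It describes the $P$-orbits on the minuscule flag variety by double cosets (§4.4). It then builds convolution stacks for $P$ and $M$, indexed by tuples of coweights (§4.5).
3. It uses smallness of the convolution maps for both $G$ and $M$ (Proposition 1 and Lemma 8). These are quoted from Ngô–Polo [NP, Lemma 9.3], whose argument uses the geometry of semi-infinite orbits.

**The second route** uses the compatibility of the geometric Satake equivalence with constant terms. See [BD, §§5.3.27–31], [BG, §4.3] and [BR, §15], and see [Xu] and [FS, Ch. VI] for versions with moving points. This route proves more, since it treats all spherical perverse sheaves. Its modern proofs rest on Braden's hyperbolic localization theorem [Bra, Ri2] and on universal local acyclicity.

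**What is new here is the proof.** I keep the outer frame of Laumon and Lysenko: realize $\mathcal L_G$ as a summand of a Springer sheaf, and compare the two sides over reduced divisors. The real work is to show that the left side is a middle extension. We do this with no computation at points where the divisor is non-reduced:

* Part 1 becomes the remark that a closed set contains its limits.
* Part 2 becomes the Białynicki-Birula theorem, applied once. Its cells correspond to Lysenko's strata, but we never have to describe them or their fixed loci.
* Part 3 becomes Lemma 1, a short consequence of Artin vanishing. Its hypotheses pass automatically to fixed loci, so $M$ needs no separate treatment.

Two underlying ideas are known. Lemma 1 is an instance of the principle that a universally locally acyclic, generically perverse complex is a middle extension; compare [Re, Proposition IV.2.8], [Ri1] and [HS]. We prove it directly, treating the whole singular diagonal at once. Studying restriction functors through the attracting cells of a resolution is also familiar; see [Na].

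## 3. Standard facts

Besides base change, the projection formula and Verdier duality, we use the following.

**Middle extensions** [BBD, 1.4.24, 2.1.9]. For $Z$ over $X^{(d)}$, let $j:Z^\circ\to Z$ be the open inclusion and $\iota$ the inclusion of its complement. Call a complex $K$ on $Z$ *good* if
$$j^*K\text{ is perverse},\qquad \iota^*K\in{}^pD^{\le-1},\qquad \iota^!K\in{}^pD^{\ge1}.$$
Equivalently, $j^*K$ is perverse and $K=j_{!*}j^*K$. So an isomorphism between good complexes over $Z^\circ$ extends uniquely to $Z$.

The three conditions are preserved by extensions, direct summands, finite direct images, and smooth pullbacks shifted by the relative dimension. They can be checked on a smooth cover. Recall that $K\in{}^pD^{\le c}$ means $\dim\operatorname{supp}\mathcal H^m(K)\le c-m$ for all $m$.

**Artin vanishing** [BBD, 4.1.1]. If $u$ is an affine morphism, then $u_*$ preserves ${}^pD^{\le0}$.

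**The Białynicki-Birula decomposition** ([BB]; stated in this form in [Bro, §3]). Let $\mathbb G_m$ act on a smooth projective variety $Y$.

* Each connected component $Y_r$ of the fixed locus is smooth, and $T_yY_r$ is the weight-zero part of $T_yY$.
* The cells $Y_r^+=\{y:\lim_{s\to0}s\cdot y\in Y_r\}$ are the successive differences of a filtration of $Y$ by closed subsets.
* The limit map $q_r:Y_r^+\to Y_r$ is a locally trivial bundle of affine spaces. Its rank $a_r$ is the number of positive weights on $T_yY$, for any $y\in Y_r$.

**Modifications** (see [Zh, §§1.2, 1.4, 2.1, 3.1]). We need only the basic description of these spaces.

**(M1)** The $H$-modifications with $F'$ equal to the trivial bundle form an ind-scheme $\mathrm{Gr}_H$ over $X^{(d)}$. Its fibre over $D$ is $\prod_{x\in\operatorname{supp}D}H(\mathcal K_x)/H(\mathcal O_x)$. The modifications of any $F'$ along $D$ depend only on the restriction of $F'$ to the formal neighbourhood of $D$. This also holds in families (Beauville–Laszlo).

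**(M2)** The positive locus $Z\subset\mathrm{Gr}_G$ is a projective variety. A composite of $m$ modifications of type $\gamma$ at $x$ has type $\le m\gamma$. The positive loci of degree $\mu$ in $\mathrm{Gr}_M$ and $\mathrm{Gr}_P$ embed in $Z$ as a closed and a locally closed subvariety, respectively. (The last fact is built into Lysenko's definition, and is recalled in the appendix.)

**(M3)** At a point $x$, the modifications of type $\le\gamma$ of the trivial bundle have type exactly $\gamma$, and form a flag variety $\mathrm{Gr}^\gamma$ of $G$. If $\lambda$ is a Weyl conjugate of $\gamma$, then as a $T$-module
$$T_{t^\lambda}\mathrm{Gr}^\gamma=\mathfrak g(\mathcal O_x)\big/\bigl(\mathfrak g(\mathcal O_x)\cap\mathrm{Ad}(t^\lambda)\mathfrak g(\mathcal O_x)\bigr)=\bigoplus_{\langle\lambda,\alpha\rangle=1}\mathfrak g_\alpha .$$

## 4. Two geometric statements

In this section:

* $Y$ is a smooth connected projective variety of dimension $n$;
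* $h:Y\to X^d$ is a smooth morphism;
* $Z$ is a projective variety over $X^{(d)}$, and $\pi:Y\to Z$ is a morphism over $X^{(d)}$;
* $E$ is a local system on $X^d$.

**Lemma 1.** *If $Y^\circ\to Z^\circ$ is finite, then $K=\pi_*h^*E\{n\}$ is good.*

*Proof.* The map $\pi$ factors through the finite map $Z\times_{X^{(d)}}X^d\to Z$. So we may assume that $h=g\pi$ for a morphism $g:Z\to X^d$ over $X^{(d)}$.

Let $\Delta\subset X^d$ be the union of the diagonals, and let $N$ be the direct image of $\overline{\mathbb Q}_\ell$ under $X^d-\Delta\to X^d$. The sheaf $\mathcal H^1(N)$ has nonzero stalk at every point of $\Delta$. Indeed, the Kummer class of a local equation of $\Delta$ gives a germ at that point. Its image at the generic point of a branch of $\Delta$ is nonzero, because the equation is a uniformizer there.

Since $\Delta$ is a divisor, $Z^\circ\to Z$ is affine. Hence $u=\pi|_{Y^\circ}:Y^\circ\to Z$ is affine. Smooth base change for $h$ and the projection formula give
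$$u_*\bigl(h^*E\{n\}|_{Y^\circ}\bigr)=\pi_*h^*(E\otimes N)\{n\}=K\otimes g^*N .$$
By Artin vanishing, this complex lies in ${}^pD^{\le0}$. The Künneth formula on stalks gives
$$\operatorname{supp}\mathcal H^m(\iota^*K)\subset\operatorname{supp}\mathcal H^{m+1}(K\otimes g^*N),$$
and the right side has dimension at most $-m-1$. Thus $\iota^*K\in{}^pD^{\le-1}$.

The Verdier dual of $K$ is $\pi_*h^*E^\vee\{n\}$. The same bound applies to it, so $\iota^!K\in{}^pD^{\ge1}$. Finally, $j^*K$ is perverse because $Y^\circ\to Z^\circ$ is finite. ∎

Now let $\mathbb G_m$ act on $Y$ over $X^d$ and on $Z$ over $X^{(d)}$, with $\pi$ equivariant. Let $C$ be a union of connected components of the fixed locus of $Z$. Let $C^+$ be the set of points of $Z$ whose limit as $s\to0$ lies in $C$.

**Proposition 2.** *Let $e$ be an integer, and assume the following.*

1. *The map $Y^\circ\to Z^\circ\times_{X^{(d)}}X^d$ is an isomorphism.*
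2. *The set $C^+$ is locally closed, and the limit map $q:C^+\to C$ is a morphism.*
3. *At each fixed point $y\in Y^\circ$ over $C$, the number of positive weights on $T_yY$ minus the number of negative weights is $e$.*

*Then:*

**(a)** *The complex $q_!\bigl((\pi_*h^*E)|_{C^+}\bigr)\{n+e\}$ is good.*

**(b)** *The variety $C^\circ$ is smooth. Over a component of $C^\circ$ of dimension $m$, the map $q$ is an étale-locally trivial bundle of affine spaces of rank $(n+e-m)/2$.*

*Proof.* Let $Y_r$ run over the fixed components of $Y$ that map into $C$. Since $\pi$ commutes with limits, $\pi^{-1}(C^+)$ is the union of the cells $Y_r^+$. On $Y_r^+$ we have $q\pi=\pi q_r$ and $h=hq_r$.

The key point is that **each $Y_r$ is again smooth over $X^d$.** At $y\in Y_r$, the differential $dh$ is surjective and kills every nonzero weight space. It is therefore surjective on the weight-zero space $T_yY_r$.

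In particular $Y_r$ meets $Y^\circ$. Counting weights at a point of $Y_r^\circ$ gives $n=\dim Y_r+a_r+(a_r-e)$, that is,
$$n+e-2a_r=\dim Y_r.\tag{$*$}$$

(a) By proper base change, the complex in question is $(q\pi)_!$ of the restriction of $h^*E\{n+e\}$ to $\pi^{-1}(C^+)$. Filter this variety by the cells, and use $q_{r!}\overline{\mathbb Q}_\ell=\overline{\mathbb Q}_\ell\{-2a_r\}$. By $(*)$, the complex is an iterated extension of the complexes
$$\pi_*\bigl(h^*E|_{Y_r}\bigr)\{\dim Y_r\}.$$
Each of these is good, by Lemma 1 applied to $Y_r\to C$.

(b) By hypothesis 1, base change along the finite étale cover $X^d-\Delta\to(X^{(d)})^\circ$ turns $Z^\circ$ into $Y^\circ$, equivariantly. It therefore turns $C^\circ$ into $\bigsqcup_rY_r^\circ$, and $q$ into the restriction of $\bigsqcup_rq_r$. The rank is given by $(*)$. ∎

## 5. Proof of the theorem

Let $Z\subset\mathrm{Gr}_G$ be the positive locus. Let $Y$ classify points $x_1,\dots,x_d\in X$ together with a chain of $G$-bundles
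$$F_0\dashrightarrow F_1\dashrightarrow\cdots\dashrightarrow F_d ,$$
where $F_d$ is the trivial bundle and the $i$-th arrow is a modification of type $\gamma$ at $x_i$.

By (M1) and (M3), the projection $h:Y\to X^d$ is an iterated bundle of flag varieties. So $h$ is smooth, and $Y$ is smooth, connected and projective. Put $n=\dim Y$ and $E=W^{\boxtimes d}$. Composing the arrows gives $\pi:Y\to Z$.

Choose a cocharacter $\chi$ of $T$ that pairs to zero with the roots of $M$ and positively with the roots of $U$. Then $\mathbb G_m$ acts on $Y$ and $Z$ through the automorphisms $\chi(s)$ of the trivial bundle.

### Step 1. The hypotheses of Proposition 2 hold

*Hypothesis 1* holds because modifications at distinct points are independent, by (M1) and (M3).

*Hypothesis 2.* Conjugation by $\chi(s)$ extends to a family of endomorphisms $c_s$ of $P$, for $s\in\mathbb A^1$, where $c_0$ is the projection onto $M$. Since $G/P$ is proper, $G(\mathcal K_x)=P(\mathcal K_x)G(\mathcal O_x)$. So any point $z\in Z$ is represented by elements $g_x\in P(\mathcal K_x)$, and $\chi(s)z$ is represented by the elements $c_s(g_x)$.

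Hence the limit of $z$ is the $M$-modification induced by the $P$-modification $(g_x)$. The limit lies in $Z$ because $Z$ is closed. This also shows that $q_M$ and $p_M$ are well defined.

It follows that the fixed locus is $Z\cap\mathrm{Gr}_M$. Let $C$ be its open and closed part of degree $\mu$. Then $C^+$ is the positive locus of degree $\mu$ in $\mathrm{Gr}_P$, which is locally closed by (M2). The limit map $q$ is the morphism induced by $P\to M$.

*Hypothesis 3.* Let $y\in Y^\circ$ be a fixed point over $C$. The directions along $X^d$ have weight zero, and the fibre of $h$ through $y$ is $(\mathrm{Gr}^\gamma)^d$. The group $\prod_iM(\mathcal O_{x_i})$ acts on this fibre and commutes with $\chi$. By the Cartan decomposition for $M$, we may therefore assume $y=(t^{\lambda_1},\dots,t^{\lambda_d})$. Here the $\lambda_i$ are Weyl conjugates of $\gamma$ whose sum has class $\mu$.

By (M3), a root $\alpha$ of $U$ contributes one positive weight at $t^{\lambda_i}$ if $\langle\lambda_i,\alpha\rangle=1$. It contributes one negative weight, through $\mathfrak g_{-\alpha}$, if $\langle\lambda_i,\alpha\rangle=-1$. There are no other nonzero weights. So the difference of the two counts is
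$$\sum_i\ \sum_{\alpha\text{ root of }U}\langle\lambda_i,\alpha\rangle=\langle\mu,2\rho-2\rho_M\rangle=e .$$

### Step 2. Letting $F'$ vary

Let $\widetilde{\mathcal H}$ be the stack of chains as above, with $F_d$ arbitrary. It has a map $\tilde h$ to $X^d$ and a proper map $\tilde\pi$ to $\mathcal H_G$. Define the Springer sheaf
$$\mathrm{Spr}=\tilde\pi_*\tilde h^*E\{n+d_G\}.$$

Since $P$ is smooth, there is a smooth cover $S\to\mathrm{Bun}_P\times X^{(d)}$ over which the universal $P$-bundle is trivial on the formal neighbourhood of the universal divisor. Consider the diagram
$$\widetilde{\mathcal H}\times_{\mathrm{Bun}_G}\mathrm{Bun}_P\ \longrightarrow\ \mathcal H_G\times_{\mathrm{Bun}_G}\mathrm{Bun}_P\ \longleftarrow\ \mathcal H_P^\mu\ \xrightarrow{\ q_M\ }\ \mathcal H_M^\mu\times_{\mathrm{Bun}_M}\mathrm{Bun}_P ,$$
which lies over $\mathrm{Bun}_P\times X^{(d)}$ via $(F',D)$. By (M1), its pullback to $S$ is isomorphic to the pullback of
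$$Y\longrightarrow Z\longleftarrow C^+\xrightarrow{\ q\ }C$$
along the smooth map $S\to X^{(d)}$. This isomorphism identifies $\tilde h$ with $h$. Proposition 2(a) therefore shows that
$$q_{M!}f^*\mathrm{Spr}\,\{d_P-d_G+e\}\quad\text{is good.}\tag{$**$}$$

### Step 3. The first isomorphism

Take $P=G$ in $(**)$, with $\mu$ the class of $d\gamma$. This says that $\mathrm{Spr}$ is good. Over $\mathcal H_G^\circ$, the map $\tilde\pi$ is an $S_d$-torsor, and the $S_d$-invariants of $\mathrm{Spr}$ are $W^{(d)}\{n+d_G\}$. Applying $j_{!*}$ shows that $\mathcal L_G=\mathrm{Spr}^{S_d}$, a direct summand of $\mathrm{Spr}$.

Return to general $P$ and consider
$$K_1=q_{M!}f^*\mathcal L_G\{d_P-d_G+e\},\qquad K_2=\mathrm{pr}^*\mathcal L_M^\mu\{d_P-d_M\}.$$
The complex $K_1$ is good because it is a summand of $(**)$. The complex $K_2$ is good because $\mathrm{Bun}_P\to\mathrm{Bun}_M$ is smooth of relative dimension $d_P-d_M$. So it suffices to identify them over reduced divisors.

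By Proposition 2(b) and Step 2, the stack $(\mathcal H_M^\mu)^\circ$ is smooth over $\mathrm{Bun}_M$. Over a component of relative dimension $m$, the map $q_M$ is a bundle of affine spaces of rank $(n+e-m)/2$. There the trace map gives a canonical isomorphism
$$q_{M!}\overline{\mathbb Q}_\ell\cong\overline{\mathbb Q}_\ell\{m-n-e\}.$$
Also $f^*\mathcal L_G=q_M^*W^{(d)}\{n+d_G\}$ over reduced divisors. On this locus the projection formula now gives
$$K_1\cong W^{(d)}\{m+d_P\}=K_2 .$$
This isomorphism extends uniquely to the whole stack. Applying $\{d_G-d_P-e\}$ gives the first formula.

### Step 4. The second isomorphism

The involution $(D,F,F',\beta)\mapsto(D,F',F,\beta^{-1})$ replaces a $G$-type $\nu$ by $-w_0\nu$, where $w_0$ is the longest element of the Weyl group. It identifies the stacks and Laumon sheaves for $(\gamma,\mu)$ with those for $(-w_0\gamma,-\mu)$, and it turns $p_M$ into $q_M$.

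The coweight $-w_0\gamma$ is again dominant and minuscule, and $e$ changes sign. So the first formula for $(-w_0\gamma,-\mu)$ is the second formula for $(\gamma,\mu)$. ∎

## Appendix. Comparison with Lysenko's definitions

**The stacks for $G$ and $M$.** In [Ly], the group $\pi_1(G)\cong\mathbb Z$ is generated by the class of $\gamma$. Let $\omega_0$ be the character of $G$ with $\langle\gamma,\omega_0\rangle=1$. Normalize the fundamental weights $\omega_i$ by $\langle w_0\gamma,\omega_i\rangle=0$. Since $\nu\le m\gamma$ implies $w_0\nu\ge mw_0\gamma$, Lysenko's semigroup $\check\Lambda_S^+$ is
$$\Sigma=\{\xi\text{ dominant}:\langle w_0\gamma,\xi\rangle\ge0\}.$$

For $H=G$ or $M$, he imposes two conditions on $\beta$. It must have divisor $D$ on the character $\omega_0$. It must also be regular on an $H$-module of highest weight $\xi$, for every $H$-dominant $\xi$ conjugate into $\Sigma$ under the Weyl group of $G$.

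The element $t^\nu$ is regular on such a module exactly when $\nu$ pairs nonnegatively with its extremal weights. So for both groups, in terms of the $G$-type $\nu$ at $x$, the conditions read
$$\langle\nu,\omega_0\rangle=d_x,\qquad\langle w_0\nu,\xi\rangle\ge0\quad\text{for all }\xi\in\Sigma .$$
The first says that $w_0\nu-d_xw_0\gamma=\sum c_i\alpha_i^\vee$ with $c_i\in\mathbb Z$, where the $\alpha_i^\vee$ are the simple coroots. Then $c_i=\langle w_0\nu,\omega_i\rangle$. Since $\omega_i\in\Sigma$, the second condition holds exactly when all $c_i\ge0$, that is, when $\nu\le d_x\gamma$.

His additional $\pi_1(M)$-valued divisor $D^\mu$ is determined by $\beta$. Thus his $\mathcal H_G^{+,d}$ and $\mathcal H_M^{+,\mu}$ are our $\mathcal H_G$ and $\mathcal H_M^\mu$, up to nilpotents.

**The stack for $P$.** At a point of $\mathcal H_G\times_{\mathrm{Bun}_G}\mathrm{Bun}_P$, transport the $P$-structure of $F'$ to $F|_{X-D}$. It extends uniquely over $X$, since $G/P$ is proper. Lysenko's $\mathcal H_P^{+,\mu}$ is the locus where the resulting $P$-modification has degree $\mu$. We recall the standard reason why this locus is locally closed and why the extension exists in families over it.

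Embed $G/P\subset\mathbb P(V)$ equivariantly, with $P$ acting on the base line by a character $\xi$. In a family over a variety, the $P$-structure on $F'$ gives a line subbundle $L\subset V_{F'}$. For large $b$, the map $\beta^{-1}$ gives $L(-bD)\to V_F$. Its zero scheme is finite over the base, of length $bd-\langle\mu',\xi\rangle$ at a point of degree $\mu'$.

The locus where this length takes a given value is locally closed. Over that reduced locus the zero scheme is flat, hence a relative Cartier divisor. Dividing by it gives a line subbundle of $V_F$, which is the extended $P$-structure. The degree is then locally constant on the locus. This identifies $\mathcal H_P^{+,\mu}$ with our $\mathcal H_P^\mu$.

**The sheaves.** His $\mathcal L_W^\mu$ is defined exactly as our $\mathcal L_M^\mu$. His $\mathcal L_W^d$ is defined as $\mathrm{Spr}^{S_d}$, which equals $\mathcal L_G$ by Step 3.

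## References

* [BB] A. Białynicki-Birula, *Some theorems on actions of algebraic groups*, Ann. of Math. 98 (1973); *Some properties of the decompositions of algebraic varieties determined by actions of a torus*, Bull. Acad. Polon. Sci. 24 (1976).
* [BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).
* [BD] A. Beilinson, V. Drinfeld, *Quantization of Hitchin's integrable system and Hecke eigensheaves*, preprint.
* [BG] A. Braverman, D. Gaitsgory, *Geometric Eisenstein series*, Invent. Math. 150 (2002).
* [BR] P. Baumann, S. Riche, *Notes on the geometric Satake equivalence*, arXiv:1703.07288.
* [Bra] T. Braden, *Hyperbolic localization of intersection cohomology*, Transform. Groups 8 (2003).
* [Bro] P. Brosnan, *On motivic decompositions arising from the method of Białynicki-Birula*, Invent. Math. 161 (2005); arXiv:math/0407305.
* [FS] L. Fargues, P. Scholze, *Geometrization of the local Langlands correspondence*, arXiv:2102.13459.
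* [HS] D. Hansen, P. Scholze, *Relative perversity*, arXiv:2109.06766.
* [La] G. Laumon, *Correspondance de Langlands géométrique pour les corps de fonctions*, Duke Math. J. 54 (1987).
* [Ly] S. Lysenko, *On automorphic sheaves on $\mathrm{Bun}_G$*, arXiv:math/0211067.
* [Na] H. Nakajima, *Lectures on perverse sheaves on instanton moduli spaces*, arXiv:1604.06316.
* [NP] B. C. Ngô, P. Polo, *Résolutions de Demazure affines et formule de Casselman–Shalika géométrique*, J. Algebraic Geom. 10 (2001); arXiv:math/0005022.
* [Re] R. Reich, *Twisted geometric Satake equivalence via gerbes on the factorizable Grassmannian*, Represent. Theory 16 (2012).
* [Ri1] T. Richarz, *A new approach to the geometric Satake equivalence*, arXiv:1207.5314.
* [Ri2] T. Richarz, *Spaces with $\mathbb G_m$-action, hyperbolic localization and nearby cycles*, arXiv:1611.01669.
* [Xu] C. Xue, *Cuspidal cohomology of stacks of shtukas*, arXiv:1802.01362.
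* [Zh] X. Zhu, *An introduction to affine Grassmannians and the geometric Satake equivalence*, IAS/Park City Math. Ser. 24 (2017).
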